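# A short proof of the entropy equality and of the continuity in time for a generalized Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Kaplický and Wintrová proved that the planar Navier–Stokes–Fourier system with a power-law stress of index $p\ge2$ has a weak solution that satisfies the entropy equality and whose temperature belongs to $C([0,T];L^1(\Omega))$. We give a shorter proof under the same assumptions. The temperature is written as an increasing limit of bounded solutions of one linear equation, and a single estimate for their differences yields both properties. Strong convergence of the gradients of the Galerkin approximations is not needed. We also shorten the proof of the same authors' companion theorem on the entropy equation in arbitrary dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, let $T>0$, and put $Q:=(0,T)\times\Omega$. The subject of this paper is the system
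$$
\begin{aligned}
\partial_tu+\operatorname{div}(u\otimes u)-\operatorname{div}S+\nabla\pi&=f,\qquad \operatorname{div}u=0,\\
\partial_t\vartheta+\operatorname{div}\big(\vartheta u-\kappa(\vartheta)\nabla\vartheta\big)&=S:Du,\\
\partial_t\eta+\operatorname{div}\big(\eta u-\kappa(\vartheta)\nabla\eta\big)&=\frac{S:Du}{\vartheta}+\kappa(\vartheta)|\nabla\eta|^2
\end{aligned}
$$
in $Q$, with $u=0$ and $\vartheta=\hat\vartheta$ on $(0,T)\times\partial\Omega$, and with $u(0)=u_0$ and $\vartheta(0)=\vartheta_0$. The unknowns are the velocity $u$, the pressure $\pi$, the viscous stress $S$, the temperature $\vartheta$ and the entropy $\eta=\ln\vartheta$. The symmetric gradient of $u$ is denoted by $Du$.

For smooth solutions, the last equation is the preceding one divided by $\vartheta$. For weak solutions it needs a separate proof, because $S:Du$ is merely integrable.

### 1.1. Constitutive relations

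The stress is $S=S^*(\vartheta,Du)$, where $S^*:(0,\infty)\times\mathbb R^{2\times2}_{sym}\to\mathbb R^{2\times2}_{sym}$ is continuous. For some $p\ge2$ and $0<\underline\nu\le\overline\nu$, and for all values of the arguments,
$$
\begin{gathered}
(S^*(\vartheta,A)-S^*(\vartheta,B)):(A-B)\ge0,\qquad S^*(\vartheta,0)=0,\\
S^*(\vartheta,A):A\ge\underline\nu|A|^p-\overline\nu,\qquad |S^*(\vartheta,A)|\le\overline\nu(1+|A|)^{p-1}.
\end{gathered}\tag{1.1}
$$
In particular, $S^*(\vartheta,A):A\ge0$. The conductivity $\kappa$ is continuous and satisfies
$$0<\underline\kappa\le\kappa\le\overline\kappa<\infty.\tag{1.2}$$

### 1.2. Notation

The dimension is $d=2$, except in Theorem 1.2 and its proof. We write $s\wedge k:=\min\{s,k\}$ and $Q_\tau:=(0,\tau)\times\Omega$, and we omit $dx$ and $dt$ in integrals.

Let $V:=\{w\in W^{1,p}_0(\Omega;\mathbb R^d):\operatorname{div}w=0\}$. Smooth compactly supported solenoidal fields are dense in $V$. Their closure in $L^q$ is denoted by $L^q_{0,\operatorname{div}}$, and $H:=L^2_{0,\operatorname{div}}$. Thus
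$$\int_\Omega b\cdot\nabla y=0\qquad\text{for } b\in H,\ y\in W^{1,2}(\Omega).\tag{1.3}$$
Besides the Korn inequality, we use three classical facts.

**Chain rule.** The space $\mathcal W:=\{y\in L^2(0,T;W^{1,2}_0):\partial_ty\in L^2(0,T;W^{-1,2})\}$ embeds into $C([0,T];L^2)$. Let $z\in\hat z+\mathcal W$ with $\hat z\in W^{1,2}(\Omega)$, let $\phi=\Phi'$ be Lipschitz, and let $\varphi\in C^1(\overline Q)$. If $\phi(z)\varphi\in L^2(0,T;W^{1,2}_0)$, then
$$\int_0^\tau\langle\partial_tz,\phi(z)\varphi\rangle=\Big[\int_\Omega\Phi(z)\varphi\Big]_0^\tau-\int_{Q_\tau}\Phi(z)\partial_t\varphi .$$
Similarly, if $u\in L^p(0,T;V)$ and $\partial_tu\in L^{p'}(0,T;V^*)$, then $u\in C([0,T];H)$ and $\frac d{dt}\|u\|_2^2=2\langle\partial_tu,u\rangle$.

**Aubin–Lions lemma** [14, Corollary 4]. Let $X_0\hookrightarrow X_1\hookrightarrow X_2$ be Banach spaces with the first embedding compact, and let $1\le q<\infty$. A sequence that is bounded in $L^q(0,T;X_0)$, with time derivatives bounded in $L^1(0,T;X_2)$, is relatively compact in $L^q(0,T;X_1)$.

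**Interpolation.** By the Gagliardo–Nirenberg inequality,
$$L^\infty(0,T;L^q)\cap L^2(0,T;W^{1,2})\hookrightarrow L^{2+2q/d}(Q),\qquad 1\le q<\infty.\tag{1.4}$$
Consequently, as in [3], bounds on $\vartheta\ge0$ in $L^\infty(0,T;L^1)$ and on $\vartheta^\alpha$ in $L^2(0,T;W^{1,2})$ for all $\alpha\in(0,\frac12)$ give bounds on $\vartheta$ in
$$L^r(Q)\ \text{ for } 1\le r<\tfrac{d+2}d,\qquad L^s(0,T;W^{1,s})\ \text{ for }1\le s<\tfrac{d+2}{d+1}.\tag{1.5}$$
Indeed, (1.4) applied to $\vartheta^\alpha$ with $q=1/\alpha$ bounds $\vartheta$ in $L^{2\alpha+2/d}(Q)$. Now apply the Hölder inequality to $\nabla\vartheta=\alpha^{-1}\vartheta^{1-\alpha}\nabla\vartheta^\alpha$ and take $\alpha$ close to $\frac12$.

### 1.3. Assumptions on data

We assume that
$$f\in L^{p'}(0,T;V^*),\qquad u_0\in H,\tag{1.6}$$
$$\vartheta_0\in L^1(\Omega),\qquad\hat\vartheta\in W^{1,2}(\Omega)\cap L^\infty(\Omega),\qquad\mu:=\min\{\operatorname{ess\,inf}\vartheta_0,\operatorname{ess\,inf}\hat\vartheta\}>0.\tag{1.7}$$
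As in [5], the boundary temperature is represented by its stationary extension, so $\operatorname{div}(\kappa(\hat\vartheta)\nabla\hat\vartheta)=0$. This equation is used only in Section 3.4. We fix an integer $k_0\ge\|\hat\vartheta\|_\infty$.

### 1.4. Main results

Both theorems below are due to Bulíček, Kaplický and Wintrová [5]. Our contribution concerns their proofs, above all that of the first.

**Theorem 1.1 (Existence of a solution with entropy equality).** *Assume (1.1), (1.2), (1.6) and (1.7). Then there exist $u$ and $\vartheta\ge\mu$ such that, with $S=S^*(\vartheta,Du)$ and $\eta=\ln\vartheta$,*
$$
\begin{gathered}
u\in C([0,T];H)\cap L^p(0,T;V),\qquad\partial_tu\in L^{p'}(0,T;V^*),\qquad S\in L^{p'}(Q),\\
\vartheta\in C([0,T];L^1(\Omega))\cap L^r(Q),\qquad\vartheta^\alpha\in L^2(0,T;W^{1,2}),\qquad\vartheta-\hat\vartheta\in L^s(0,T;W^{1,s}_0),\\
\eta\in L^2(0,T;W^{1,2})\cap L^q(Q)
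\end{gathered}
$$
*for all $r\in[1,2)$, $\alpha\in[0,\frac12)$, $s\in[1,\frac43)$ and $q\in[1,\infty)$. Moreover, $u(0)=u_0$, $\vartheta(0)=\vartheta_0$, and the following identities hold for all $w\in L^p(0,T;V)$ and $\varphi\in C_0^\infty((-\infty,T)\times\Omega)$.*

*Momentum equation:*
$$\int_0^T\langle\partial_tu,w\rangle+\int_Q(S-u\otimes u):Dw=\int_0^T\langle f,w\rangle.\tag{1.8}$$
*Internal energy balance:*
$$\int_Q\Big(-\vartheta\,\partial_t\varphi+(\kappa(\vartheta)\nabla\vartheta-\vartheta u)\cdot\nabla\varphi\Big)=\int_QS:Du\,\varphi+\int_\Omega\vartheta_0\varphi(0).\tag{1.9}$$
*Entropy equality, with $g=S:Du$:*
$$\int_Q\Big(-\eta\,\partial_t\varphi+(\kappa(\vartheta)\nabla\eta-\eta u)\cdot\nabla\varphi\Big)=\int_Q\Big(\frac g\vartheta+\kappa(\vartheta)|\nabla\eta|^2\Big)\varphi+\int_\Omega\ln\vartheta_0\,\varphi(0).\tag{1.10}$$

The companion theorem takes (1.10) as a hypothesis. To state it, put $\mathcal T_k(s):=\operatorname{sign}(s)(|s|\wedge k)$ and
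$$\mathcal G_k(s):=\int_0^s\mathcal T_k,\qquad\mathcal K(s):=\int_0^s\kappa,\qquad\mathcal H_\alpha(s):=\int_\mu^s\mathcal K^{-\alpha},\qquad\hat{\mathcal K}:=\mathcal K(\hat\vartheta),\qquad\rho:=\frac{\mathcal K(\vartheta)}{\hat{\mathcal K}}.$$

**Theorem 1.2 (Consequences of the entropy equality).** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and assume (1.2) and (1.7). Let $g\in L^1(Q)$ and $u\in L^p(0,T;L^p_{0,\operatorname{div}})$ with $p>2$. Let $\vartheta\in L^\infty(0,T;L^1)$ be bounded below by a positive constant. Suppose that $\eta=\ln\vartheta$ satisfies (1.10) and that $\eta-\ln\hat\vartheta\in L^2(0,T;W^{1,2}_0)\cap L^q(Q)$ for all $q<\infty$.*

*Then $\vartheta^\alpha\in L^2(0,T;W^{1,2})$ for $\alpha\in[0,\frac12)$, and $\vartheta$ belongs to the spaces (1.5). Also $\vartheta^\alpha\in C([0,T];L^1)$ for $\alpha\in[0,1)$, and $\vartheta(0)=\vartheta_0$. For every $R\in C^2([0,\infty))$ that is constant near infinity, in particular for the mollifications of $\mathcal T_k$,*
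$$\partial_tR(\vartheta)+\operatorname{div}\big(R(\vartheta)u-\kappa(\vartheta)\nabla R(\vartheta)\big)=gR'(\vartheta)-\kappa(\vartheta)R''(\vartheta)|\nabla\vartheta|^2\tag{1.11}$$
*holds weakly, with initial value $R(\vartheta_0)$ and test functions in $C^1_0((-\infty,T)\times\Omega)$. If $p>(d+2)/2$, then (1.9) holds with $g$ in place of $S:Du$ and "$\ge$" in place of "$=$" for all nonnegative test functions of this class.*

*Furthermore, the following statements are equivalent.*

**A)** $\displaystyle\lim_{k\to\infty}\int_{\{k\le\vartheta\le2k\}}\frac{|\nabla\vartheta|^2}\vartheta=0.$

**B)** *For all $\varphi\in L^2(0,T;W^{1,2})\cap L^\infty(Q)\cap W^{1,1}(0,T;L^1)$ with $\varphi-\vartheta\in L^1(0,T;W^{1,1}_0)$, all $k\in\mathbb N$ and a.e. $\tau\in(0,T)$,*
$$\Big[\int_\Omega\mathcal G_k(\vartheta-\varphi)\Big]_0^\tau+\int_{Q_\tau}\Big((\partial_t\varphi+u\cdot\nabla\varphi-g)\mathcal T_k(\vartheta-\varphi)+\kappa(\vartheta)\nabla\vartheta\cdot\nabla\mathcal T_k(\vartheta-\varphi)\Big)\le0.\tag{1.12}$$

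**C)** *Statement B) holds with equality.*

**D)** *For some $\alpha>\frac12$ and all $\tau\in[0,T]$,*
$$\Big[\int_\Omega\big(\vartheta-\hat{\mathcal K}^\alpha\mathcal H_\alpha(\vartheta)\big)\Big]_0^\tau+\int_{Q_\tau}\Big(\alpha\hat{\mathcal K}\frac{|\nabla\rho|^2}{\rho^{1+\alpha}}-\hat{\mathcal K}^\alpha u\cdot\nabla\mathcal H_\alpha(\vartheta)-g(1-\rho^{-\alpha})\Big)\le0.\tag{1.13}$$

**E)** *Statement D) holds with equality.*

*Each of these statements implies that $\vartheta\in C([0,T];L^1(\Omega))$ and that B) and C) hold for every $\tau$.*

### 1.5. State of the art

Weak solutions for heat-conducting incompressible fluids were constructed in [7, 4, 6]. Abbatiello, Bulíček and Kaplický [1] obtained the three-dimensional counterpart of Theorem 1.1 for $p\ge11/5$ and $f=0$. They pass to the limit in the approximate entropy equation. This requires almost everywhere convergence of the temperature gradients, followed by strong convergence of truncations.

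The proof of Theorem 1.1 in [5] starts from a two-level Galerkin scheme and treats the initial condition by a separate argument. It then imports the gradient convergences from [1] and uses them to show that the approximations are Cauchy in $C([0,T];L^1)$. Fuest [10] proved strong convergence of weighted gradients for the heat equation with sources converging weakly in $L^1$.

For a fixed parabolic operator and strongly converging data, obtaining solutions as limits in $C([0,T];L^1)$ is classical; see [8, 2] and [12, Appendix E]. Our proof reduces the coupled problem to that situation. We truncate the *data* of the approximate heat equations and take weak limits at each truncation level. These limits solve linear equations with the same coefficients, so they can be subtracted. This replaces the arguments for gradient convergence, for the initial condition and for continuity described above.

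The other ingredients are known. Lemma 2.1 is an estimate of Boccardo–Gallouët type [3]. The time delay in the approximation is Tonelli's device, and splitting an integrable function into a bounded part and a small part is standard. The Galerkin basis and the Minty argument, including the weak convergence of the dissipation, follow [1, 5].

In Section 3, Lemma 3.1 is a version of known results [13, 9], and the test functions are essentially those of [5]. We identify the left-hand sides of (1.12) and (1.13) with multiples of one nonnegative defect. This makes the auxiliary problem and the uniqueness argument of [5] unnecessary.

## 2. Proof of the existence result – Theorem 1.1

After one linear estimate, we construct approximations and pass to the limit in the momentum and energy equations. The continuity and the entropy equality are then derived from the linear estimate in Sections 2.5 and 2.6.

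### 2.1. The linear problem

Let $a$ be measurable with $\underline\kappa\le a\le\overline\kappa$, and let $b\in L^2(0,T;H)$. Let $h\in L^\infty(Q)$, $z_0\in L^\infty(\Omega)$ and $\hat z\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. A *bounded solution with coefficients $(a,b)$ and data $(h,z_0,\hat z)$* is a function $z\in L^\infty(Q)$ such that
$$z-\hat z\in\mathcal W,\qquad\partial_tz+\operatorname{div}(zb-a\nabla z)=h\ \text{ in }L^2(0,T;W^{-1,2}),\qquad z(0)=z_0.\tag{2.1}$$

If $b$ is bounded, then (2.1) has exactly one solution by the theorem of J.-L. Lions [11, Chapter 3]. Testing with $(c-z)_+$ and $(z-k-kt)_+$ shows that this solution obeys the maximum principle:
$$0\le h\le k,\quad c\le z_0\le k,\quad c\le\hat z\le k\qquad\Longrightarrow\qquad c\le z\le k(1+T).\tag{2.2}$$
The next lemma does not require $b$ to be bounded.

**Lemma 2.1.** *Let $z\ge0$ be a bounded solution with data $(h,z_0,0)$, and put $M:=\|h\|_{L^1(Q)}+\|z_0\|_1$. Then, for every $\beta>0$,*
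$$\max_{t\in[0,T]}\|z(t)\|_1\le M,\qquad\int_Q\frac{|\nabla z|^2}{(\mu+z)^{1+\beta}}\le\frac M{\underline\kappa\,\beta\mu^\beta}.$$

*Proof.* For $\lambda>0$ and $s\ge0$ let $\phi(s):=1-(1+s/\lambda)^{-\beta}$ and $\Phi(s):=\int_0^s\phi$. Then $\phi(0)=0$, $0\le\phi\le1$ and $0\le\Phi(s)\le s$. Test (2.1) with $\phi(z)$. The convective term vanishes by (1.3), because $z\nabla\phi(z)=\nabla(z\phi(z)-\Phi(z))$. Hence, for every $t$,
$$\int_\Omega\Phi(z(t))+\underline\kappa\,\beta\lambda^\beta\int_{Q_t}\frac{|\nabla z|^2}{(\lambda+z)^{1+\beta}}\le M.$$
Letting $\lambda\to0$ gives the first estimate, since $\Phi(s)\uparrow s$. The choice $\lambda=\mu$ gives the second. ∎

### 2.2. Galerkin approximations

Let $X$ be the closure in $W^{3,2}$ of the smooth compactly supported solenoidal fields. It embeds into $C^1(\overline\Omega)$, densely into $V$, and compactly into $H$. By the spectral theorem, $X$ has an orthogonal basis $\{e_j\}$ that is orthonormal in $H$. The projection $P_n$ onto $\operatorname{span}\{e_1,\dots,e_n\}$ is then orthogonal in both spaces.

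For $n\ge k_0$ we look for $u^n=\sum_{j\le n}c_j(t)e_j$ and $\vartheta^n\ge\mu$. The material coefficients are evaluated at the delayed temperature
$$\tilde\vartheta^n(t):=\mu\quad\text{for }t\le T/n,\qquad\tilde\vartheta^n(t):=\vartheta^n(t-T/n)\quad\text{for }t>T/n.$$
Put $S^n:=S^*(\tilde\vartheta^n,Du^n)$, $g^n:=S^n:Du^n\ge0$ and $a^n:=\kappa(\tilde\vartheta^n)$. We require that
$$\int_\Omega\big(\partial_tu^n\cdot e_j+(S^n-u^n\otimes u^n):De_j\big)=\langle f,e_j\rangle\quad(j\le n),\qquad u^n(0)=P_nu_0,\tag{2.3}$$
and that $\vartheta^n$ be the bounded solution with coefficients $(a^n,u^n)$ and data $(g^n,\vartheta_0\wedge n,\hat\vartheta)$.

Multiplying (2.3) by $c_j$ and summing gives
$$\tfrac12\|u^n(t)\|_2^2+\int_{Q_t}g^n=\tfrac12\|P_nu_0\|_2^2+\int_0^t\langle f,u^n\rangle.\tag{2.4}$$
By (1.1) and the Korn and Young inequalities, this bounds $\|u^n(t)\|_2^2+\int_0^t\|u^n\|_V^p$ in terms of the data alone.

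The delay decouples the two problems. Suppose that $\tilde\vartheta^n\ge\mu$ is known on $[0,iT/n]$, as it is for $i=1$. Then (2.3) is a Carathéodory system of ordinary differential equations, and the bound just obtained lets us continue its solution to this whole interval. There $u^n$ and $g^n$ are bounded, so Section 2.1 provides $\vartheta^n\ge\mu$. This determines $\tilde\vartheta^n$ on $[0,(i+1)T/n]$. After $n$ steps, both functions are defined on $[0,T]$.

### 2.3. Uniform estimates

From (2.4), (1.1) and (1.4) with $q=d=2$ we obtain
$$\|u^n\|_{L^\infty(0,T;H)}+\|u^n\|_{L^p(0,T;V)}+\|u^n\|_{L^4(Q)}+\|S^n\|_{L^{p'}(Q)}+\|g^n\|_{L^1(Q)}\le C.\tag{2.5}$$
Since $p'\le2$ and $P_n$ is a contraction on $X$, equation (2.3) also bounds $\partial_tu^n$ in $L^{p'}(0,T;X^*)$.

We now split the temperature. For integers $k_0\le k\le n$, let $v^{n,k}$ be the bounded solution with the same coefficients $(a^n,u^n)$ and the truncated data $(g^n\wedge k,\vartheta_0\wedge k,\hat\vartheta)$. Applying (2.2) to these functions and to their differences, we get
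$$\mu\le v^{n,k}\le k(1+T),\qquad v^{n,k}\le v^{n,l}\le\vartheta^n\quad\text{for }k\le l\le n.\tag{2.6}$$
For fixed $k$, the products $v^{n,k}u^n$ are therefore bounded in $L^2(Q)$. Testing with $v^{n,k}-\hat\vartheta$ bounds $\nabla v^{n,k}$ in $L^2(Q)$, and the equation then bounds the time derivative. Thus
$$\|v^{n,k}-\hat\vartheta\|_{\mathcal W}\le C(k).\tag{2.7}$$

The remainder $z=\vartheta^n-v^{n,k}$ is nonnegative, has zero boundary values, and satisfies $\mu+z\le\vartheta^n$. Its data have total $L^1$ norm at most
$$\varepsilon_k:=\sup_n\|(g^n-k)_+\|_{L^1(Q)}+\|(\vartheta_0-k)_+\|_1<\infty.$$
Lemma 2.1 gives
$$\max_t\|\vartheta^n(t)-v^{n,k}(t)\|_1\le\varepsilon_k,\qquad\int_Q\frac{|\nabla(\vartheta^n-v^{n,k})|^2}{(\vartheta^n)^{1+\beta}}\le C(\beta)\,\varepsilon_k.\tag{2.8}$$

Take $k=k_0$ and $\beta=1-2\alpha$ in (2.6)–(2.8). It follows that $\vartheta^n$ is bounded in $L^\infty(0,T;L^1)$ and that $(\vartheta^n)^\alpha$ is bounded in $L^2(0,T;W^{1,2})$ for $\alpha\in(0,\frac12)$. By (1.5), $\vartheta^n$ is bounded in $L^r(Q)$ for $r<2$, and $\vartheta^n-\hat\vartheta$ is bounded in $L^s(0,T;W^{1,s}_0)$ for $s<\frac43$.

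In particular, the flux $\vartheta^nu^n-a^n\nabla\vartheta^n$ is bounded in $L^1(Q)$. Hence $\partial_t\vartheta^n$ is bounded in $L^1(0,T;W^{-3,2})$.

### 2.4. Limit passage $n\to\infty$

Apply the Aubin–Lions lemma to the triples $(V,H,X^*)$ and $(W^{1,1},L^1,W^{-3,2})$. Along a subsequence,
$$
\begin{aligned}
u^n&\to u&&\text{strongly in }L^2(Q),\text{ weakly in }L^4(Q),\ L^p(0,T;V)\text{ and }W^{1,p'}(0,T;X^*),\\
S^n&\rightharpoonup S&&\text{weakly in }L^{p'}(Q),\\
\vartheta^n&\to\vartheta&&\text{a.e., strongly in }L^r(Q)\ (r<2),\text{ weakly in }L^s(0,T;W^{1,s})\ (s<\tfrac43).
\end{aligned}
$$
The limit satisfies $\vartheta\ge\mu$, and it inherits the bounds on $\vartheta^n$, $(\vartheta^n)^\alpha$ and $\vartheta^n-\hat\vartheta$. Translations are continuous in $L^1$, so $\tilde\vartheta^n\to\vartheta$ in $L^1(Q)$. We may assume that this convergence also holds a.e., and then $a^n\to a:=\kappa(\vartheta)$ a.e.

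Let $n\to\infty$ in (2.3). We have $S-u\otimes u\in L^{p'}(Q)$, and the span of $\{e_j\}$ is dense in $V$. Therefore $\partial_tu\in L^{p'}(0,T;V^*)$, equation (1.8) holds, and $u\in C([0,T];H)$.

Weak convergence in $W^{1,p'}(0,T;X^*)$ and (2.5) imply $u^n(t)\rightharpoonup u(t)$ in $H$ for every $t$. In particular, $u(0)=u_0$. From (2.4), and from (1.8) with $w=u$,
$$\limsup_{n\to\infty}\int_Qg^n\le\tfrac12\|u_0\|_2^2-\tfrac12\|u(T)\|_2^2+\int_0^T\langle f,u\rangle=\int_QS:Du.$$

Next we use Minty's argument. For $B\in L^p(Q;\mathbb R^{2\times2}_{sym})$ put
$$m^n(B):=(S^n-S^*(\tilde\vartheta^n,B)):(Du^n-B)\ge0.$$
By dominated convergence, $S^*(\tilde\vartheta^n,B)\to S^*(\vartheta,B)$ in $L^{p'}(Q)$. Hence
$$0\le\limsup_{n\to\infty}\int_Qm^n(B)\le\int_Q(S-S^*(\vartheta,B)):(Du-B).$$
Take $B=Du\pm\lambda A$ with arbitrary $A\in L^p(Q;\mathbb R^{2\times2}_{sym})$, divide by $\lambda$, and let $\lambda\to0_+$. This gives $S=S^*(\vartheta,Du)$. The choice $B=Du$ gives $m^n(Du)\to0$ in $L^1(Q)$, and so
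$$g^n=m^n(Du)+S^n:Du+S^*(\tilde\vartheta^n,Du):(Du^n-Du)\rightharpoonup g:=S:Du\quad\text{weakly in }L^1(Q).\tag{2.9}$$

We can now let $n\to\infty$ in the equation for $\vartheta^n$ and obtain (1.9). In the convective term we use that $\vartheta^n\to\vartheta$ in $L^{4/3}(Q)$ and $u^n\rightharpoonup u$ in $L^4(Q)$.

### 2.5. Continuity

From now on, the supremum in $\varepsilon_k$ is taken over the chosen subsequence. By (2.9) and the Dunford–Pettis theorem, $\{g^n\}$ is uniformly integrable. Therefore
$$\varepsilon_k\to0\qquad\text{as }k\to\infty.$$

By (2.7) and a diagonal argument, we may assume that, for every $k\ge k_0$ and as $n\to\infty$,
$$v^{n,k}-\hat\vartheta\rightharpoonup v^k-\hat\vartheta\ \text{ in }\mathcal W,\qquad v^{n,k}\rightharpoonup^*v^k\ \text{ and }\ g^n\wedge k\rightharpoonup^*h^k\ \text{ in }L^\infty(Q).$$
Since $u^n\to u$ in $L^2(Q)$ and $a^n\to a$ boundedly a.e., the fluxes $v^{n,k}u^n-a^n\nabla v^{n,k}$ converge weakly in $L^2(Q)$ to $v^ku-a\nabla v^k$. Hence $v^k$ is a bounded solution with data $(h^k,\vartheta_0\wedge k,\hat\vartheta)$. Its coefficients are $(a,u)$, and they do not depend on $k$.

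Weak limits preserve inequalities and integrals. From (2.6), (2.8) and (2.9) we thus get, for $k\le l$,
$$
\begin{gathered}
\mu\le v^k\le v^l\le\vartheta,\qquad h^k\le h^l\le g,\\
\|\vartheta-v^k\|_{L^1(Q)}\le T\varepsilon_k,\qquad\|g-h^k\|_{L^1(Q)}+\|(\vartheta_0-k)_+\|_1\le\varepsilon_k.
\end{gathered}\tag{2.10}
$$

So $v^l-v^k$ is a nonnegative bounded solution with zero boundary values, and its data have total $L^1$ norm at most $\varepsilon_k$. Since $\mu+v^l-v^k\le v^l$, Lemma 2.1 with $\beta=1$ yields
$$\max_{t\in[0,T]}\|v^l(t)-v^k(t)\|_1\le\varepsilon_k,\qquad\int_Q\frac{|\nabla(v^l-v^k)|^2}{(v^l)^2}\le\frac{\varepsilon_k}{\underline\kappa\,\mu}.\tag{2.11}$$

By the first estimate, $\{v^k\}$ is a Cauchy sequence in $C([0,T];L^1(\Omega))$. By (2.10), its limit is $\vartheta$. Hence $\vartheta\in C([0,T];L^1(\Omega))$ and $\vartheta(0)=\lim_k(\vartheta_0\wedge k)=\vartheta_0$.

### 2.6. Entropy equality

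Put $\eta^k:=\ln v^k$ and $\eta:=\ln\vartheta$. We have $v^k\uparrow\vartheta$ a.e. and $|\eta^k|^q\le C(q,\mu)\vartheta$. Therefore $\eta^k\to\eta$ in $L^q(Q)$ for every $q<\infty$.

For $l\ge k$ write
$$\nabla\eta^l=\frac{\nabla v^k}{v^l}+\frac{\nabla(v^l-v^k)}{v^l}.$$
For fixed $k$, the first term converges in $L^2(Q)$ as $l\to\infty$, by dominated convergence with majorant $|\nabla v^k|/\mu$. The second term has norm at most $C\sqrt{\varepsilon_k}$ by (2.11). Thus
$$\limsup_{l,l'\to\infty}\|\nabla\eta^l-\nabla\eta^{l'}\|_{L^2(Q)}\le2C\sqrt{\varepsilon_k}$$
for every $k$. It follows that $\eta^k\to\eta$ strongly in $L^2(0,T;W^{1,2})$.

Finally, let $\varphi\in C_0^\infty((-\infty,T)\times\Omega)$ and test the equation for $v^k$ with $\varphi/v^k$. The chain rule and (1.3) give
$$\int_Q\Big(-\eta^k\partial_t\varphi+(a\nabla\eta^k-\eta^ku)\cdot\nabla\varphi\Big)=\int_Q\Big(\frac{h^k}{v^k}+a|\nabla\eta^k|^2\Big)\varphi+\int_\Omega\ln(\vartheta_0\wedge k)\,\varphi(0).$$
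By (2.10), $h^k\to g$ in $L^1(Q)$ and $1/v^k\to1/\vartheta$ boundedly a.e. Letting $k\to\infty$ gives (1.10) and completes the proof of Theorem 1.1. ∎

## 3. Proof of the consequences of the entropy equality – Theorem 1.2

This section is independent of Section 2. We first renormalize (1.10) and define a defect $\Lambda\ge0$. We then show that each of A)–E) expresses the vanishing of $\Lambda$. Throughout, $a:=\kappa(\vartheta)$.

### 3.1. Renormalization

Call $\psi(x,s)$ *admissible* if it is a finite sum of products $c(x)\phi(s)$, with $c\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ and $\phi$ bounded and Lipschitz.

**Lemma 3.1.** *Let $\hat z\in W^{1,2}(\Omega)$ and $z-\hat z\in L^2(0,T;W^{1,2}_0)$. Suppose that $\partial_tz=\operatorname{div}F+h$ in distributions, with $F\in L^2(Q)$ and $h\in L^1(Q)$. Then $z\in C([0,T];L^1)$. If $\psi=\partial_s\Psi$ is admissible and $\psi(\cdot,\hat z)\in W^{1,2}_0$, then for all $\tau\in[0,T]$*
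$$\Big[\int_\Omega\Psi(x,z)\Big]_0^\tau=\int_{Q_\tau}\big(h\,\psi(x,z)-F\cdot\nabla[\psi(x,z)]\big).$$

*Proof.* The function $y=z-\hat z$ is absolutely continuous with values in $W^{-1,2}+L^1$. Reflect it evenly at $t=0$ and $t=T$, and multiply it by a cut-off in time that equals $1$ on $[0,T]$. The result has compact support in time and solves an equation of the same form on $\mathbb R\times\Omega$.

Denote mollification in time by a subscript $\delta$. Testing the equation for $y_\delta-y_{\delta'}$ with $\mathcal T_1(y_\delta-y_{\delta'})$ gives
$$\sup_t\int_\Omega\mathcal G_1(y_\delta-y_{\delta'})\le2\|F_\delta-F_{\delta'}\|_{L^2}\|\nabla y\|_{L^2}+\|h_\delta-h_{\delta'}\|_{L^1}\to0\qquad(\delta,\delta'\to0).$$
By Jensen's inequality, $y_\delta$ converges in $C([0,T];L^1)$.

For $z_\delta=\hat z+y_\delta$, the asserted identity is the ordinary chain rule. The functions $\psi(x,z_\delta)$ converge to $\psi(x,z)$ weakly in $L^2(0,T;W^{1,2}_0)$ and weakly* in $L^\infty(Q)$, while $F_\delta$ and $h_\delta$ converge strongly. So the identity passes to the limit. ∎

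By (1.10), the lemma applies to $z=\eta$ with $F=a\nabla\eta$ and $h=g/\vartheta+a|\nabla\eta|^2-u\cdot\nabla\eta$. Hence $\eta\in C([0,T];L^1)$, and (1.10) gives $\eta(0)=\ln\vartheta_0$.

We fix the representative $\vartheta(t)=e^{\eta(t)}$. It is continuous in time with respect to convergence in measure. By Fatou's lemma, it is bounded in $L^1(\Omega)$ on all of $[0,T]$. Vitali's theorem then gives $\vartheta^\alpha\in C([0,T];L^1)$ for $\alpha<1$.

Let $\zeta(x,\sigma)=\partial_\sigma Z$ be admissible, vanish for large $\sigma$, and satisfy $\zeta(\cdot,\hat\vartheta)\in W^{1,2}_0$. Its values for $\sigma$ near $0$ are irrelevant, as $\vartheta$ and $\hat\vartheta$ are bounded away from zero. Use the lemma with $\psi(x,s)=e^s\zeta(x,e^s)$. The two terms containing $a|\nabla\eta|^2\vartheta\zeta$ cancel, and with $\nabla\vartheta=\vartheta\nabla\eta$ we obtain
$$\Big[\int_\Omega Z(x,\vartheta)\Big]_0^\tau+\int_{Q_\tau}\Big((u\cdot\nabla\vartheta-g)\,\zeta(x,\vartheta)+a\nabla\vartheta\cdot\nabla[\zeta(x,\vartheta)]\Big)=0.\tag{3.1}$$
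The choice $\zeta=c(x)R'(\sigma)$ with $c\in C^1_0(\Omega)$ is the time-integrated form of (1.11). This proves (1.11), and it also covers the piecewise quadratic functions $R_m$ introduced next.

### 3.2. The defect

For real $m\ge k_0$ define
$$\chi_m(\sigma):=1\wedge(2-\sigma/m)_+,\qquad R_m(\sigma):=\int_0^\sigma\chi_m,\qquad\Lambda_m(\tau):=\frac1m\int_{Q_\tau\cap\{m<\vartheta<2m\}}a|\nabla\vartheta|^2.$$
Take $\zeta=\chi_l-\chi_m$ with $l>m$ in (3.1). By (1.3),
$$\Big[\int_\Omega(R_l-R_m)(\vartheta)\Big]_0^\tau+\Lambda_m(\tau)=\Lambda_l(\tau)+\int_{Q_\tau}g\,(\chi_l-\chi_m)(\vartheta).$$
As $l\to\infty$, all terms other than $\Lambda_l(\tau)$ converge by dominated convergence. So the finite limit $\Lambda(\tau):=\lim_l\Lambda_l(\tau)\ge0$ exists for every $\tau\in[0,T]$, and
$$\|\vartheta(\tau)-R_m(\vartheta(\tau))\|_1+\Lambda_m(\tau)\le\Lambda(\tau)+\omega_m,\qquad\omega_m:=\int_\Omega(\vartheta_0-m)_++\int_{\{\vartheta>m\}}|g|\to0.\tag{3.2}$$

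In particular, $\Lambda_m(T)\le C$. Therefore, for $\alpha<\frac12$,
$$\int_{\{m<\vartheta\le2m\}}\vartheta^{2\alpha-2}|\nabla\vartheta|^2\le Cm^{2\alpha-1}.$$
Sum over $m=2^jk_0$, and use $\nabla\eta\in L^2(Q)$ on $\{\vartheta\le k_0\}$. This gives $\vartheta^\alpha\in L^2(0,T;W^{1,2})$, and hence (1.5).

If $p>(d+2)/2$, then $\vartheta u\in L^1(Q)$. In (1.11) with $R=R_m$, drop the nonnegative term $-aR_m''(\vartheta)|\nabla\vartheta|^2$ and let $m\to\infty$. This proves the asserted inequality.

Statement A) says that $\Lambda(T)=0$, and $\Lambda$ is nondecreasing. Conversely, if $\Lambda=0$ a.e., then (3.2) gives $\Lambda_m(\tau)\le\omega_m$ for a.e. $\tau$, and so $\Lambda_m(T)\le\omega_m$. Thus
$$\text{A)}\iff\Lambda=0\text{ on }[0,T]\iff\Lambda=0\text{ a.e. in }(0,T).\tag{3.3}$$
In this case, (3.2) shows that the functions $R_m(\vartheta)\in C([0,T];L^1)$ converge to $\vartheta$ in $L^1(\Omega)$ uniformly in time. Hence $\vartheta\in C([0,T];L^1)$.

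### 3.3. The truncated energy

Let $\varphi$ and $k$ be as in B), and let $m\ge k_0+k+\|\varphi\|_\infty$. The functions $\vartheta$, $R_m(\vartheta)$ and $\varphi$ all have trace $\hat\vartheta$. So $z:=R_m(\vartheta)-\varphi$ belongs to $L^2(0,T;W^{1,2}_0)$. Moreover, $\mathcal T_k(z)=\mathcal T_k(\vartheta-\varphi)$, and this function equals $k$ on $\{\vartheta\ge m\}$.

By (1.11), Lemma 3.1 applies to $z$ with $F=a\nabla R_m(\vartheta)$ and $\psi=\mathcal T_k$. Since $\int_\Omega u\cdot\nabla\mathcal G_k(z)=0$, it gives
$$\Big[\int_\Omega\mathcal G_k(z)\Big]_0^\tau+\int_{Q_\tau}\Big(\big(\partial_t\varphi+u\cdot\nabla\varphi-g\chi_m(\vartheta)\big)\mathcal T_k(\vartheta-\varphi)+a\nabla\vartheta\cdot\nabla\mathcal T_k(\vartheta-\varphi)\Big)=k\Lambda_m(\tau).$$
Letting $m\to\infty$, we find that the left-hand side of (1.12) equals $k\Lambda(\tau)$ for every $\tau$. The class of test functions is nonempty, as it contains $\hat\vartheta$. By (3.3), statements A), B) and C) are equivalent, and the last two then hold for every $\tau$.

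### 3.4. The relative energy

Fix $\alpha>\frac12$. The function $\hat{\mathcal K}$ is harmonic, bounded, and bounded away from zero. Also, $\rho$ is comparable to $\vartheta$, and
$$a\nabla\vartheta=\hat{\mathcal K}\nabla\rho+\rho\nabla\hat{\mathcal K}.\tag{3.4}$$

We first check integrability. Testing $\Delta\hat{\mathcal K}=0$ with $y^2\hat{\mathcal K}$ gives $\|y\nabla\hat{\mathcal K}\|_2\le2\|\hat{\mathcal K}\|_\infty\|\nabla y\|_2$ for $y\in C_0^\infty(\Omega)$, and by density for $y\in W^{1,2}_0$. Choosing $y=\vartheta^{1/4}-\hat\vartheta^{1/4}$ and using $1-\alpha<\frac12$, we get $\rho^{1-\alpha}|\nabla\hat{\mathcal K}|^2\in L^1(Q)$. By (3.4) and Section 3.2, also $\rho^{-1-\alpha}|\nabla\rho|^2\in L^1(Q)$.

It follows that $\rho^{-\alpha}\nabla\rho\cdot\nabla\hat{\mathcal K}$ is integrable. Its integral over $Q_\tau$ is zero: test $\Delta\hat{\mathcal K}=0$ with $\int_1^{\rho\wedge j}s^{-\alpha}\,ds\in L^2(0,T;W^{1,2}_0)$ and let $j\to\infty$.

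Now use (3.1) with $\zeta(x,\sigma)=\chi_m(\sigma)\big(1-\hat{\mathcal K}^\alpha\mathcal K(\sigma)^{-\alpha}\big)$. With (3.4), the convective and diffusive terms are
$$
\begin{aligned}
\zeta(x,\vartheta)\,u\cdot\nabla\vartheta&=u\cdot\nabla R_m(\vartheta)-\chi_m(\vartheta)\hat{\mathcal K}^\alpha u\cdot\nabla\mathcal H_\alpha(\vartheta),\\
a\nabla\vartheta\cdot\nabla[\zeta(x,\vartheta)]&=\alpha\chi_m(\vartheta)\Big(\hat{\mathcal K}\frac{|\nabla\rho|^2}{\rho^{1+\alpha}}+\frac{\nabla\rho\cdot\nabla\hat{\mathcal K}}{\rho^\alpha}\Big)+a\chi_m'(\vartheta)|\nabla\vartheta|^2(1-\rho^{-\alpha}).
\end{aligned}
$$
The term $u\cdot\nabla R_m(\vartheta)$ integrates to zero. The integral of the last term is $-(1+O(m^{-\alpha}))\Lambda_m(\tau)$. All other terms of (3.1) converge by dominated convergence as $m\to\infty$; here $\nabla\mathcal H_\alpha(\vartheta)\in L^2(Q)$ because $\alpha>\frac12$.

Hence the left-hand side of (1.13) equals $\Lambda(\tau)$ for every $\tau\in[0,T]$ and every $\alpha>\frac12$. By (3.3), statements A), D) and E) are equivalent. This proves Theorem 1.2. ∎
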